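# Superradiant Emission near the Quantum Linewidth Limit in Waveguide QED

Claude

*Autonomous unpublished manuscript*

## Abstract

Partially pumped emitters on a bidirectional waveguide can form a continuous superradiant source. In existing schemes the intensity grows as $N^2$ with the emitter number while the linewidth stays on the single-emitter scale, so the metrological parameter $M$ (intensity over squared linewidth) grows as $N^2$. Using a large-$N$ expansion, we show that the same model, at fixed free-space loss, supports a stable continuous-wave state with intensity $\propto N^2$ and linewidth $\propto N^{-1+\delta}$, for arbitrarily small $\delta>0$. Only the emitter positions and local pump rates are changed. A subradiant mode stores the optical phase, and a chain with a linear pump ramp reads it out as a nearly one-way amplifier. This gives $M\propto N^{4-2\delta}$, $g^{(2)}(0)\to1$, and a coherence $\propto N^{3-\delta}$, above the $N^{8/3}$ recently obtained with feedback-controlled collective pumping. We also prove from the master equation that $M=O(N^4\ln^2N)$ for every geometry and all polynomially bounded pump rates. The exponent 4 is therefore optimal.

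## Introduction

An active optical clock takes its frequency from light that the atoms themselves emit, so its quality depends on how bright and how narrow that light can be made. The leading concept is the superradiant laser [1,2], which has recently been operated continuously [3]. There, $N$ incoherently pumped emitters radiate a photon flux $I\sim N^2\Gamma$ with linewidth $\Delta\nu\sim\Gamma$, where $\Gamma$ is the single-emitter decay rate into the output mode. Weakening the coupling as $1/N$ narrows the line, but the flux then grows only linearly with $N$ [1,4].

Bychek *et al.* [5] showed that unpumped emitters on a waveguide can take the place of the cavity, extending related work in free space [6]. For a half-pumped chain, their cumulant simulations give $I\sim N^2\Gamma$, a small frequency shift, and a linewidth on the scale of the single-emitter decay rates. Their metrological parameter, essentially $I\Gamma/\Delta\nu^2$, grows as $N^2$. The narrow lines found in other partially [7] and collectively [8] pumped ensembles are also independent of $N$.

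In all these cases the coherence $\mathfrak C=4I/\Delta\nu$ stays within the standard quantum limit, of order $N^2$. That limit is not fundamental [9]. Somech and Wiseman [10] reach $\mathfrak C\sim N^{8/3}$ in a metastable state of a superradiant laser, using collective pumping, measurement feedback, and purely collective dissipation. Cascades of linear amplifiers can also produce a large coherence, but they presuppose one-way coupling [11].

How narrow can the line become with only local incoherent pumping, a reciprocal waveguide, and free-space loss at a fixed rate? In this work we determine the optimal scaling exponent. We construct an arrangement that keeps the $N^2$ intensity while its linewidth falls almost as $1/N$, and we prove that no arrangement has a better exponent.

The construction combines atomic mirrors [12], lasing into a collective mode of unpumped emitters [13], and the probe response of saturated two-level media [14,15]. The new step is to use that response to shield a subradiant oscillator from an amplifier with a power gain of nearly $N^2$. We derive the emission properties to leading order in a large-$N$ expansion of the quantum Langevin equations and estimate the neglected terms. The upper bound involves no approximation. It adapts an idea from noisy quantum metrology [16,17].

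## Theoretical description

We use the model of Ref. [5]. Identical two-level emitters at positions $x_n$ decay into a bidirectional waveguide at rate $\Gamma$ and into free space at rate $\Gamma'>0$. In the frame rotating at the transition frequency $\omega_0$,

$$
\dot\rho=-i\sum_{n,m}J_{nm}[\sigma_n^\dagger\sigma_m,\rho]+\mathcal D[E_L]\rho+\mathcal D[E_R]\rho+\sum_n\big(\Gamma'\mathcal D[\sigma_n]+R_n\mathcal D[\sigma_n^\dagger]\big)\rho. \tag{1}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $J_{nm}=\frac\Gamma2\sin k|x_n-x_m|$, and $E_{L/R}=\sqrt{\Gamma/2}\sum_ne^{\pm ikx_n}\sigma_n$. We keep $\Gamma$ and $\Gamma'$ fixed and choose only the positions and the pump rates $R_n$. The equations of Ref. [5] allow site-dependent $R_n$, although its results use a single nonzero rate.

In the calculations we set $\Gamma=2$, so that the squared amplitude of a guided wave equals its photon flux. With $\gamma_n=\Gamma'+R_n$, the symmetrically ordered Langevin equations are

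$$
\begin{aligned}
\dot\sigma_n&=-\tfrac12\gamma_n\sigma_n+\sigma_n^zF_n+\xi_n,\\
\dot\sigma_n^z&=-\gamma_n\sigma_n^z+R_n-\Gamma'-4\,\mathrm{Re}(\sigma_n^\dagger F_n)+\xi_n^z,\\
F_n&=F_n^{\rm in}+\sum_me^{ik|x_n-x_m|}\sigma_m .
\end{aligned}\tag{2}
$$

Each vacuum input has spectral density $1/2$, and the local noise $\xi_n$ has spectral density $\gamma_n/2$.

### Figures of merit

We consider the left output, with intensity $I_L=\langle E_L^\dagger E_L\rangle$. Its spectrum $S_L(\omega)$ is the Fourier transform of $\mathcal G(\tau)=\langle E_L^\dagger(\tau)E_L(0)\rangle$. The highest peak lies at $\omega_L$ and has full width at half maximum $\Delta\nu_L$. Following Ref. [5],

$$
M_L=\frac{I_L\Gamma}{\Delta\nu_L^2+4(\omega_L-\omega_0)^2}. \tag{3}
$$

The symbol $\simeq$ denotes equality to leading order as $N\to\infty$. The symbols $\lesssim$ and $\asymp$ hide constants that depend only on $\Gamma'/\Gamma$ and on the parameter $\epsilon$ introduced next.

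### Emitter arrangement

Fix $0<\epsilon<1/40$ and define

$$
K=N^{3\epsilon},\quad N_B=N^{1-7\epsilon},\quad s_0=\sqrt{\tfrac12\epsilon(1-\epsilon)},\quad \alpha=s_0K,\quad
\zeta=\frac1{1+8\alpha^2/\Gamma'^2},\quad w=\frac{\Gamma'}{\zeta N_B}. \tag{4}
$$

Thus $w\asymp N^{-1+13\epsilon}\ll1$. From left to right we place four groups, rounding all numbers to integers.

| Group | Number of emitters | $kx$ mod $2\pi$ | Pump rate |
|---|---|---|---|
| Amplifier $A$ | $N_A\le N/2$ | given below | given below |
| Store $B$ | $N_B$ | $0$ | $0$ |
| Gain $G$ | $N_G=wN$ | $\pi/2$ | $R_G=16N_G/w$ |
| Mirror $C$ | the rest, $N_C\asymp N$ | $\pi$ | $0$ |

No pump rate exceeds order $N\Gamma$, as in Ref. [5].

## Steady-state results

### Subradiant oscillator

The last three groups form an oscillator. We denote their collective dipoles by $B=\sum\sigma_n$, $G=-i\sum\sigma_n$ and $C=-\sum\sigma_n$, and attach the same phase factors to their fields. Let $b$ be the wave arriving from the amplifier and $c$ the vacuum arriving from the right. Equation (2) gives

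$$
F_B=b+c+B+C-G,\qquad F_C=b+c+B+C+G,\qquad F_G=b-c+B-C+G. \tag{5}
$$

The wave sent to the amplifier is $a=F_B-b$.

The mirror relaxes at rate $N_C$ until $F_C\approx0$. Its dipole then cancels that of the store, so the stored excitation is subradiant. The gain emitters sit at the antinode between the two and see $F_G\approx2(B+b)$. Eliminating $C$ and $G$ (Supplemental Material, Sec. S1) leaves

$$
\dot B=-\tfrac12\Gamma'B+ZF_B+\xi,\qquad
\dot Z=-\Gamma'(Z+N_B)-4\,\mathrm{Re}(B^*F_B)+\xi^z,\qquad
F_B=-\tfrac12w(B+b)+f. \tag{6}
$$

Here $Z$ is the total inversion of the store, and the noise $f$ has spectral density $w/2$.

For $b=0$ these are the equations of the superradiant laser with ground and excited states exchanged. The stable solution has $Z=-\zeta N_B$ and $|B|^2=N_B^2\zeta(1-\zeta)/2$. It emits a seed of amplitude $w|B|/2=\alpha$. The variance of its phase grows at the rate

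$$
\Delta\nu=\frac{wZ^2+\Gamma'N_B}{4|B|^2}=\frac w2\,\frac{1+\zeta}{1-\zeta}\simeq\frac{4\alpha^2}{\Gamma'N_B}, \tag{7}
$$

which is also the width of its Lorentzian line. This is the usual phase-diffusion result [1,18], with the small effective rate $w$ in the role of $\Gamma$.

The seed is narrow but weak, and any amplifier sends light back. Measure phases relative to the seed, and let $b$ have mean $\bar b$ and fluctuation spectrum $S_b(\omega)$. The added linewidth and the frequency shift obey (Sec. S1)

$$
\delta\nu\lesssim\frac{\alpha^2S_b(0)}{N_B^2}+\int\frac{\omega^2S_b^2\,d\omega}{(\omega^2+N_C^2)^2},\qquad
|\delta\omega|\lesssim\frac{\alpha|\bar b|}{N_B}+\left|\int\frac{\omega S_b\,d\omega}{\omega^2+N_C^2}\right|. \tag{8}
$$

### Readout by a pumped cluster

The simplest amplifier is one cluster of $N_A$ emitters at $kx=-\pi/2$, pumped at the rate $N_A\Gamma$. It is an ordinary superradiant laser that locks to the seed (Sec. S2). It emits $I_L\simeq\Gamma N_A^2/4$ with no frequency shift and returns noise $S_b(0)\asymp N_A^2/\alpha^2$.

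For $N_A=\sqrt{N_B}$, Eq. (8) gives $\delta\nu\ll\Delta\nu$, and therefore

$$
M_L\asymp N^{3-33\epsilon}. \tag{9}
$$

This already exceeds $N^2$. A much larger cluster does not help, because the returned noise grows in proportion to the power gain. At $N_A\asymp N$ the line is again broad on the single-emitter scale.

### Readout by a pump ramp

To avoid this back-action we use a regular chain of $N_A=N/2$ emitters. We label them $n=K,K+1,\dots$ in the direction of the output and choose

$$
kx_n=-n\phi\ \ (\mathrm{mod}\ 2\pi),\qquad \phi=\pi/5,\qquad R_n=\epsilon n\Gamma. \tag{10}
$$

Write $\sigma_n=e^{in\phi}s_n$. Let $e^{in\phi}a_n$ and $e^{-in\phi}b_n$ be the forward (left-moving) and backward waves incident on emitter $n$. They satisfy

$$
a_{n+1}=a_n+s_n,\qquad b_{n-1}=b_n+e^{2in\phi}s_n, \tag{11}
$$

and $s_n$ is driven by $F_n=a_n+e^{-2in\phi}b_n$.

Up to relative corrections of order $1/n$, a stationary emitter has

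$$
s_n=\frac{2\gamma_nF_n}{\gamma_n^2+8|F_n|^2},\qquad \gamma_n=2\epsilon n. \tag{12}
$$

The choice $F_n=s_0n$ gives $s_n=s_0$ and $\langle\sigma_n^z\rangle=\epsilon$. Hence $a_n=s_0n$ solves Eq. (11) and matches the seed $a_K=\alpha$. All dipoles add in phase in the forward direction and cancel in the backward direction.

Differentiating Eq. (12) gives the responses to small changes of the field in its phase and amplitude quadratures,

$$
\chi_\perp=\frac1n,\qquad \chi_\parallel=-\frac{1-2\epsilon}n. \tag{13}
$$

A phase change of the seed stays in the phase quadrature at every site and is amplified by a factor of order $N/K$. A backward wave rotates relative to the local field by $2\phi$ per site, so it samples both quadratures equally. It experiences only the mean response $(\chi_\perp+\chi_\parallel)/2=\epsilon/n$, and its total amplitude gain is of order $(N/K)^\epsilon$. Saturation thus makes the chain a nearly one-way amplifier, although every coupling in Eq. (1) is reciprocal.

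Section S3 extends this calculation to all frequencies, including the Rabi sidebands, the discreteness of the chain, and reflection at the oscillator. It shows that the solution is linearly stable, with

$$
|\bar b|\lesssim N^\epsilon,\qquad S_b(\omega)\lesssim N^{2\epsilon},\qquad |S_b(\omega)-S_b(-\omega)|\lesssim\frac{N^{3\epsilon}}{K+|\omega|}. \tag{14}
$$

The output follows the phase of the seed, up to fluctuations of relative variance $O(N^{-\epsilon})$. Inserting Eq. (14) into Eq. (8) gives $\delta\nu\lesssim N^{-1+4\epsilon}\ll\Delta\nu$ and $|\delta\omega|\lesssim N^{-2\epsilon}\Delta\nu$.

### Metrological performance

With the ramp, a fraction $1-O(N^{-\epsilon})$ of the output lies in one Lorentzian line, and $g^{(2)}_L(0)\to1$. Restoring $\Gamma$, we obtain the main result:

$$
I_L\simeq\frac{\epsilon(1-\epsilon)}{16}\,\Gamma N^2,\qquad
\Delta\nu_L\simeq\frac{\epsilon(1-\epsilon)\Gamma^2}{2\Gamma'}\,N^{-1+13\epsilon},\qquad
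M_L\simeq\frac{(\Gamma'/\Gamma)^2}{4\epsilon(1-\epsilon)}\,N^{4-26\epsilon}. \tag{15}
$$

The coherence is $\mathfrak C\asymp N^{3-13\epsilon}$. For every allowed $\epsilon$ this exceeds the $N^{8/3}$ of Ref. [10].

Free-space decay prevents any further gain in the exponent. Define $T=4eN/\Gamma'$ and $I_*=\Gamma(N+1)^2/8$. In Sec. S4 we prove that, for arbitrary positions and pump rates and in every state,

$$
I_L\le I_*,\qquad |\mathcal G(\tau)|\le\sqrt{eI_*I_L}\;e^{-|\tau|/2T}. \tag{16}
$$

A Lorentzian line therefore has $\Delta\nu_L\ge\Gamma'/(4eN)$, which gives $M_L=O(N^4)$. For a stationary spectrum of any shape,

$$
M_L\le32e^4\Big(\frac{\Gamma}{\Gamma'}\Big)^2N^2(N+1)^2\ln^2(27\kappa T), \tag{17}
$$

where $\kappa\ge1/T$ is any upper bound on the norm of the Heisenberg generator of Eq. (1). For polynomially bounded pump rates this is $O(N^4\ln^2N)$.

| Arrangement | $I_L$ | $\Delta\nu_L$ | $M_L$ |
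|---|---|---|---|
| Half-pumped chain [5] | $N^2$ | $N^0$ | $N^2$ |
| Oscillator and cluster | $N^{1-7\epsilon}$ | $N^{-1+13\epsilon}$ | $N^{3-33\epsilon}$ |
| Oscillator and ramp | $N^2$ | $N^{-1+13\epsilon}$ | $N^{4-26\epsilon}$ |
| Limit, up to logarithms | $N^2$ | $N^{-1}$ | $N^4$ |

## Conclusions

The single-emitter decay rate is not the linewidth limit of a partially pumped waveguide array. When phase storage and power generation are assigned to different emitters, the array can approach the largest intensity and the smallest linewidth allowed by Eq. (1) at the same time. The optimal exponent of the metrological parameter is 4.

Three limitations remain.

First, the cluster design has a single mean-field attractor to leading order, whereas for the ramp we have established only local stability. We have not excluded a second long-lived state in which amplified spontaneous emission bleaches the mirror. Equation (15) describes the locked state. This state can be prepared by starting the oscillator and lengthening the ramp one emitter at a time, since the analysis holds for every ramp length and emitters with $R_n\to\infty$ are transparent.

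Second, the results assume ideal positions. A phase error $\vartheta$ of the mirror adds $-2i\vartheta B$ to $F_B$ and shifts the line by $\Gamma\zeta N_B|\vartheta|$. We do not claim the tolerance to disorder reported in Ref. [5].

Third, the results are asymptotic, and their corrections decay as small powers of $N$. Finding the best design at experimentally accessible sizes will require numerical work.

# Supplemental Material

Sections S1–S3 use $\Gamma=2$, and $p$ denotes the Laplace variable.

## S1. Equations of motion of the oscillator

### Elimination of the mirror and the gain

Let $\theta$ be the small tilt of the mirror's Bloch vector from the ground state, so that $C\simeq N_C\theta$. Equations (2) and (5) give

$$
\dot\theta=-F_C-\tfrac12\Gamma'\theta+\xi_C/N_C,\qquad
\theta\simeq-\frac{b+c+B+G}{p+N_C}. \tag{S1}
$$

The store sees $F_B=F_C-2G$. The part $F_C\approx-\dot\theta$ contains the broadband waveguide noise, but it rotates the store and the mirror alike.

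We remove it by passing to the frame $U=e^X$, with $X=\theta\sigma^\dagger-\theta^*\sigma$. The field $-\dot\theta$ has the generator $\dot X$, which in the new frame becomes

$$
U^\dagger\dot XU-U^\dagger\dot U\simeq-\tfrac12[X,\dot X]=-i\,\mathrm{Im}(\theta^*\dot\theta)\,\sigma^z .
$$

Only a geometric frequency shift $\Omega=2\,\mathrm{Im}(\theta^*\dot\theta)$ remains.

The mirror's decay and the tilted decay axis of the store add $O(\Gamma'N_B\theta)$ to $\dot B$. By Eq. (S1), this is smaller than the terms in Eq. (6) by a factor $N_B/N$. The noise $\xi_C/N_C$ has spectral density $\Gamma'/2N_C\ll w$.

The gain emitters remain inverted because $|F_G|\lesssim N_B\ll R_G$. Hence $G\simeq2(N_GF_G+\xi_G)/R_G$. Using $F_G=2(b+B+G)-F_C$ and $N_G/R_G=w/16\ll1$, we find

$$
-2G\simeq-\tfrac12w(B+b)+f,\qquad f=-4\xi_G/R_G .
$$

The spectral density of $f$ is $8N_G/R_G=w/2$. This gives Eq. (6). The outgoing wave is

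$$
a\simeq-\frac w2B+\frac{pc-N_Cb}{p+N_C}. \tag{S2}
$$

### Stability

Set $x=|B|^2/N_B^2$, $z=Z/N_B$ and $x_*=\zeta(1-\zeta)/2$. Without noise and for $b=0$, Eq. (6) becomes

$$
\dot x=-\frac{\Gamma'}\zeta\,x(z+\zeta),\qquad
\dot z=-\Gamma'(z+\zeta)+\frac{2\Gamma'}\zeta(x-x_*).
$$

The function $W=x-x_*\ln x+(z+\zeta)^2/4$ obeys $\dot W=-\Gamma'(z+\zeta)^2/2$. Every trajectory with $B\ne0$ therefore converges to $(x_*,-\zeta)$.

Relaxation oscillations have frequency $\asymp\alpha$ and damping $\Gamma'/2$. The corrections of relative size $N_B/N\ll\alpha^{-2}$ cannot destabilize them. The noise produces variances of order $N_B$ in $|B|$ and $Z$. These are small compared with the squared means, because $N_B\gg\alpha^4$.

The mirror also stays weakly excited far from this solution, provided $b$ is small. Let $n_B$ and $n_C$ be the excitation numbers, and put $V=n_B+n_C+|G|^2/N_G$ and $u=|B+C|$. The mean-field form of Eqs. (2) and (5), together with $|B-C|\le u+N_B$, gives

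$$
\dot V\le-\Gamma'(n_B+n_C)-2u^2+2u|b|+4|G|(u+N_B)+2|G||b|+\Big(2-\frac{16}w\Big)|G|^2 .
$$

For $w\le8/(7+\Gamma')$, completing squares yields

$$
\dot V\le-\Gamma'V+2|b|^2+\tfrac12wN_B^2 . \tag{S3}
$$

If $|b|^2\lesssim N_B$, every trajectory thus reaches $n_C\lesssim N_B\alpha^2\asymp N^{1-\epsilon}\ll N_C$, where the elimination above applies.

### Phase noise

Write $B=|B|e^{i\Phi}$ and use $wZ=-\Gamma'$. Then

$$
\dot\Phi=\frac{\mathrm{Im}\big[(Zf+\xi+\Gamma'b/2)\,e^{-i\Phi}\big]}{|B|}-\Omega . \tag{S4}
$$

One quadrature of $f$ has spectral density $w/4$, and one quadrature of $\xi$ has $\Gamma'N_B/4$. These give Eq. (7).

Since $|B|\asymp N_B/\alpha$, the term containing $b$ gives the first contribution to each estimate in Eq. (8). By Eq. (S1), the tilt has the spectrum $S_\theta\simeq(S_b+\frac12)/(\omega^2+N_C^2)$. The mean of $\Omega$ is proportional to $\int\omega S_\theta\,d\omega$. By Wick's theorem, its zero-frequency noise is at most of order $\int\omega^2S_\theta^2\,d\omega$. Because $S_b$ includes vacuum noise, these give the second contributions in Eq. (8).

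## S2. Locking of the pumped cluster

Let $A=-i\sum\sigma_n$ be the dipole of the cluster and $v$ the vacuum arriving from the left, with the same phase factor. Then

$$
b=-(A+v),\qquad F_A=A+v+a=2(A+v)+F_B .
$$

Without the seed $F_B$, the cluster obeys Eq. (6) with ground and excited states exchanged and $(\Gamma',w,N_B,\zeta)$ replaced by $(2N_A,4,N_A,\frac12)$. It therefore has $Z_A=N_A/2$, $|A|^2=N_A^2/8$, and phase-diffusion rate 6. Its output flux is $|2A|^2=N_A^2/2$, or $\Gamma N_A^2/4$ with units restored.

The seed is weak compared with the cluster's own field. The phase $\psi$ of the cluster relative to the seed thus obeys Adler's equation [19],

$$
\dot\psi=-\sqrt2\,\alpha\sin\psi+\sqrt6\,\eta(t),
$$

where $\eta$ is unit white noise and $Z_A/|A|=\sqrt2$. The only stable point is $\psi=0$, and the variance about it is $3/(\sqrt2\alpha)\to0$. It follows that $S_b\lesssim1+N_A^2/(\alpha^2+\omega^2)$.

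For $N_A^2=N_B$, Eq. (8) gives $\delta\nu\lesssim1/N_B\ll\Delta\nu$. All coefficients in these equations are real, so the spectrum is even and the line is unshifted. This establishes Eq. (9).

In mean-field theory, $|b|\le N_A/2$ in every state. Equation (S3) then applies to all trajectories, and $b$ is negligible compared with the stationary $|B|\asymp N_B/\alpha$. The store, and after it the cluster, therefore converge to the solution above from generic initial conditions.

## S3. Response and noise of the pump ramp

### Single-emitter response

We work in the frame of the seed's phase and write $\delta s_n=u+iv$ and $\delta F_n=h_\parallel+ih_\perp$. Linearizing Eq. (2) about $F_n=s_0n$, $s_n=s_0$ and $z=\epsilon$ gives

$$
\begin{aligned}
\dot v&=-\epsilon nv+\epsilon h_\perp,\\
\dot u&=-\epsilon nu+\epsilon h_\parallel+s_0n\,\delta z,\\
\delta\dot z&=-2\epsilon n\,\delta z-4s_0(h_\parallel+nu).
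\end{aligned}
$$

Solving these, we obtain

$$
\chi_\perp(p)=\frac\epsilon{p+\epsilon n},\qquad
\chi_\parallel(p)=\epsilon\,\frac{p-2(1-2\epsilon)n}{p^2+3\epsilon np+2\epsilon n^2}. \tag{S5}
$$

With $\chi_\pm=(\chi_\parallel\pm\chi_\perp)/2$, the dipole fluctuation is

$$
\delta s_n=\chi_+\delta F_n+\chi_-\delta F_n^*+\eta_n. \tag{S6}
$$

The free fluctuations $\eta_n$ are independent between emitters. They have bounded variance and relax at rates of order $n$. By the regression theorem, their spectra are $\lesssim n/(n+|\omega|)^2$.

Set $\ell_n=n+|p|$. Both susceptibilities are homogeneous of degree $-1$ in $(n,p)$ and have no poles for $\mathrm{Re}\,p\ge0$. Throughout that half-plane,

$$
|\chi|\lesssim\ell_n^{-1},\qquad |\partial_n\chi|+|\partial_p\chi|\lesssim\ell_n^{-2}.
$$

In a sum of $\chi$ over sites, those with $j<|p|$ contribute $O(1)$ in total. The others have $\chi_j(p)=\lambda/j+O(|p|/j^2)$, where $\lambda=j\chi_j(0)$. Since $\sum_j|\chi_j|^2\lesssim1/K$,

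$$
\prod_{j=m}^n|1+\chi_j(p)|\asymp(\ell_n/\ell_m)^\lambda . \tag{S7}
$$

The exponents are $\lambda=1$ for $\chi_\perp$, $\lambda=-(1-2\epsilon)$ for $\chi_\parallel$, and $\lambda=\epsilon$ for $\chi_+$. This holds uniformly in frequency, including at the Rabi sidebands.

### Stability of the chain

Insert Eq. (S6) into Eq. (11). The couplings that do not oscillate with $n$ are

$$
\delta a_{n+1}-\delta a_n=\chi_+\delta a_n+\chi_-\delta a_n^*,\qquad
\delta b_{n-1}-\delta b_n=\chi_+\delta b_n. \tag{S8}
$$

By Eq. (S7), the forward gain from $m$ to $n>m$ is $\lesssim\ell_n/\ell_m$. The backward gain from $n$ to $m$ is $\lesssim(\ell_n/\ell_m)^\epsilon$.

All other couplings have the form $e^{iqn}V_{q,n}$, where $q\in\{\pm2\phi,\pm4\phi\}$ and $V_{q,n}$ is linear in $\chi_\pm$. For $\phi=\pi/5$, none of the $e^{iq}$ equals 1. For the vector $y_n=(\delta a_n,\delta a_n^*,\delta b_n,\delta b_n^*)$ we substitute

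$$
y_n=\Big[1+\sum_q\frac{e^{iqn}}{e^{iq}-1}V_{q,n}\Big]\tilde y_n .
$$

This cancels the oscillating couplings. It leaves Eq. (S8), residual couplings of order $\ell_n^{-2}$ along the chain, and couplings of order $\ell_n^{-1}$ at its two ends. The self-field and $\Gamma'$, omitted in Eq. (S5), also contribute at order $\ell_n^{-2}$.

For the transformed waves, define $\|a\|=\max_n(\ell_K/\ell_n)|\delta a_n|$ and $\|b\|=\max_n|\delta b_n|$. The reflection coefficient in Eq. (S2) has modulus at most 1. Summing the residual couplings with the gains above gives

$$
\|a\|\lesssim\|b\|+\frac{\|a\|}{\ell_K}+\text{sources},\qquad
\|b\|\lesssim\frac{N^\epsilon}{\ell_K}\big(\|a\|+\|b\|\big)+\text{sources}. \tag{S9}
$$

The dominant term in the second inequality is

$$
\sum_m\Big(\frac{\ell_m}{\ell_K}\Big)^\epsilon\,\ell_m^{-2}\,\frac{\ell_m}{\ell_K}\lesssim\frac{N^\epsilon}{\ell_K}.
$$

The far end of the chain contributes at the same order. The additional feedback path through the store is suppressed by the factor $w$. Its neutral phase mode is removed by our choice of frame.

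The round-trip gain is therefore $O(N^\epsilon/\ell_K)$, which is at most $O(N^{-2\epsilon})$, for all $\mathrm{Re}\,p\ge0$. The series of multiple reflections converges there, so the system has no growing mode.

The stationary source $s_0e^{2in\phi}$ in Eq. (11) is treated in the same way. It leaves end terms of order 1 and distributed terms of order $1/n$. These produce $|\bar b|\lesssim N^\epsilon$ and relative corrections $O(N^\epsilon/K)$ to $a_n=s_0n$.

### Noise

Take $p=-i\omega$. The backward wave collects the vacuum input and the fluctuations $\eta_m$, so at site $n$

$$
S_b\lesssim N^{2\epsilon}+\sum_{m>n}\frac m{\ell_m^2}\Big(\frac{\ell_m}{\ell_n}\Big)^{2\epsilon}\lesssim N^{2\epsilon}. \tag{S10}
$$

Equation (S8) has real coefficients and gives an even spectrum. The odd part comes from the residual couplings, so it is smaller than this bound by the factor $N^\epsilon/\ell_K$. This completes Eq. (14).

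The forward wave carries the reflected noise and its own added noise:

$$
S_a\lesssim N^{2\epsilon}\Big(\frac{\ell_n}{\ell_K}\Big)^2+\sum_{m<n}\frac m{\ell_m^2}\Big(\frac{\ell_n}{\ell_m}\Big)^2\lesssim N^{2\epsilon}\Big(\frac{\ell_n}{\ell_K}\Big)^2. \tag{S11}
$$

The variance that these fields induce in any one Bloch vector is of order

$$
\int\frac{S_a+S_b}{\ell_n^2}\,d\omega\lesssim\frac{N^{2\epsilon}}K=N^{-\epsilon}. \tag{S12}
$$

This is the small parameter of the linearization. Higher-order terms in the forward wave alone do not feed the backward wave efficiently, because they still carry the factor $e^{2in\phi}$ and cancel as above. Terms that mix the two waves change the backward gain exponent by a negative power of $N$, which does not affect Eq. (S10).

The output is the sum of the dipoles. By Eq. (S12), their induced fluctuations have relative variance $O(N^{-\epsilon})$, and the independent $\eta_n$ add $O(1/N)$. The seed's amplitude noise and the lag behind its diffusing phase add at most $O(\Delta\nu)$.

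Up to a constant phase, the output is thus $E_L\simeq s_0(N/2)e^{i\Phi(t)}$. It follows that $\mathcal G(\tau)\simeq I_Le^{-\Delta\nu|\tau|/2}$ and $g^{(2)}_L(0)\to1$. The noise pedestal has height $O(N^{2-4\epsilon})$, far below the peak height $4I_L/\Delta\nu$. Together with Eq. (7), this gives Eq. (15).

## S4. Exact bounds

### Decay of optical coherence

Let $\mathcal P_t=e^{t\mathcal L^\dagger}$ be the Heisenberg evolution of Eq. (1), and let $\hat n=\sum_j\sigma_j^\dagger\sigma_j$. Take any operator $X$ with $[\hat n,X]=-X$ and write $X_t=\mathcal P_tX$. Equation (1) is invariant under global phase rotations, so $[\hat n,X_t]=-X_t$ as well.

Set $Y_u=X_{t-u}$. Then

$$
-tX_t=\int_0^t\mathcal P_u\big([\hat n,Y_u]\big)\,du
=\int_0^t\sum_j\mathcal P_u\Big(\sigma_j^\dagger[\sigma_j,Y_u]-[\sigma_j,Y_u^\dagger]^\dagger\sigma_j\Big)du. \tag{S13}
$$

For a Lindblad generator with jump operators $L$,

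$$
\frac d{du}\mathcal P_u(Y_u^\dagger Y_u)=\sum_L\mathcal P_u\big([L,Y_u]^\dagger[L,Y_u]\big).
$$

Every term on the right is positive. Keeping only $L=\sqrt{\Gamma'}\sigma_j$ and integrating gives

$$
\Gamma'\int_0^t\sum_j\mathcal P_u\big([\sigma_j,Y_u]^\dagger[\sigma_j,Y_u]\big)\,du\le\|X\|^2 .
$$

The same inequality holds with $Y_u^\dagger$ in place of $Y_u$. In addition, $\int_0^t\mathcal P_u(\hat n)\,du\le Nt$.

The Cauchy–Schwarz inequality for completely positive maps now bounds each of the two terms in Eq. (S13) in norm by $\sqrt{Nt/\Gamma'}\,\|X\|$. Hence

$$
\|X_t\|\le2\sqrt{\frac N{\Gamma't}}\;\|X\|. \tag{S14}
$$

At $t=T$ the prefactor equals $e^{-1/2}$. Iterating gives $\|X_t\|\le e^{1/2-t/2T}\|X\|$.

Up to local phases, $E_L$ is $\sqrt{\Gamma/2}$ times a collective spin lowering operator, so $\|E_L\|^2\le I_*$. Finally, $|\mathcal G(\tau)|\le\|\mathcal P_\tau E_L\|\sqrt{I_L}$ for $\tau\ge0$. This proves Eq. (16).

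### Arbitrary line shapes

Assume $I_L>0$, and let $S_0$ be the maximum of $S_L$ on the real axis. By Eq. (16), $S_L$ is analytic in the strip $|\mathrm{Im}\,\omega|\le1/4T$. There it is bounded by $S_1=8T\sqrt{eI_*I_L}$.

We also have $|\dot{\mathcal G}|\le\kappa\sqrt{I_*I_L}$. Averaging $S_L$ over a Lorentzian of half-width $\mu=2\kappa\sqrt{I_*/I_L}$ gives

$$
S_0\ge2\int_0^\infty e^{-\mu\tau}\,\mathrm{Re}\,\mathcal G(\tau)\,d\tau\ge\frac{2I_L}\mu-\frac{2\kappa\sqrt{I_*I_L}}{\mu^2}=\frac{I_L}\mu .
$$

Therefore $\ln(S_1/S_0)\le\Lambda$, where $\Lambda=\ln(27\kappa TI_*/I_L)>2$.

By Hadamard's three-lines theorem, $|S_L|\le eS_0$ for $|\mathrm{Im}\,\omega|\le1/(4T\Lambda)$. Cauchy's estimate then gives $|S_L'|\le4eT\Lambda S_0$ on the real axis. The spectrum cannot fall to half its maximum within $1/(8eT\Lambda)$ of the peak, so

$$
\Delta\nu_L\ge\frac1{4eT\Lambda},\qquad M_L\le16e^2\,\Gamma T^2I_L\Lambda^2 .
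$$

Since $\Lambda>2$, the product $I_L\Lambda^2$ increases with $I_L$ up to $I_L=I_*$. Inserting this value proves Eq. (17).
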